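\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{hyperref}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\inv}{^{-1}}
\newcommand{\ch}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short construction of sharbly cycles at the vcd]
{A short construction of sharbly cycles at the virtual cohomological
dimension for $\SL_n(\Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ have finite index in $\SL_n(\Z)$, let $t=n(n-1)/2$ be its
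virtual cohomological dimension, and let $St$ be the rational Steinberg
module. Ash, Gunnells and McConnell proved that triangulated Voronoi
tiles, corrected by degenerate sharblies called flipons, form a cycle
that generates $H_t(G,St)\approx\Q$. We give a short proof of their
theorem. The flipons come from a descending induction on the dimension
of the Voronoi cells, and the cycle is detected by counting the points
of one orbit in a simplicial cone. The triangulations need not be
regular. We also obtain a canonical generator with no flipons.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Outside the stable range, the rational cohomology of $\SL_n(\Z)$ is
only partly understood. Much recent work on it starts from the duality
of Borel and Serre \cite{BS},
\[
H^i(G,\Q)\approx H_{t-i}(G,St).
\]
Here $G$ has finite index in $\SL_n(\Z)$, $t=n(n-1)/2$, and $St$ is the
Steinberg module with rational coefficients. The right hand side is
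computed by the sharbly complex, whose chains are combinations of
tuples of vectors. Sharbly cycles can be multiplied, and this produces
the unstable classes of \cite{Ash} and \cite{AMP}.

The class $1\in H^0(G,\Q)$ has no evident sharbly representative. Ash,
Gunnells and McConnell \cite{AGM} constructed a generator $z_G$ of
$H_t(G,St)$, and their theorem has two halves. First, for torsionfree
$G$, take regular triangulations of the Voronoi tiles in a fundamental
domain. The sum of the resulting simplicial cones becomes a cycle after
one adds suitable degenerate sharblies, called flipons
\cite[Theorem 4.3]{AGM}. Second, there is a cocycle that vanishes on
flipons and is positive on positively oriented simplicial cones, so the
cycle is not a boundary \cite[Theorem 6.2, Corollary 6.3]{AGM}.

Their proof of the first half uses the secondary polytope to join two
triangulations of a facet by flips. The flips leave error terms, which
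are removed by an analysis of circuits and a second family of flipons.
Their cocycle is an improper volume integral, and its cocycle property
is deduced from a theorem on scissors congruences.

There is related work in the Voronoi complex, where the cells are not
triangulated. There the top homology is generated by the sum of the
tiles, each divided by the order of its stabilizer. This was computed
for $n\le7$ in \cite{EVGS} and proved in general by de la Torre Dur\'an
\cite{dlT}. It does not by itself give a sharbly cycle, since the
triangulations of adjacent tiles may disagree.

In this paper we reprove both halves of the theorem of \cite{AGM}, as
Theorem~\ref{tf}, Theorem~\ref{cocycle} and Corollary~\ref{main}. For
the cycle, we push the unwanted boundary into Voronoi cells of smaller
and smaller dimension until it disappears. Each step is possible
because an affine map from a simplex onto a polytope has convex fibers.
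For the cocycle, we count the points of a generic $\SL_n(\Z)$-orbit in
a cone, and a trace inequality shows that the count is finite. No
flips, secondary polytopes, scissors congruences or integrals are used.

The argument gives somewhat more. It applies to all triangulations,
regular or not. The counting cocycles take the exact value
$[\SL_n(\Z):G]$ on $z_G$. Finally, Theorem~\ref{canon}, which is not
needed for the main result, gives a closed formula for a cycle in the
same class with no flipons.

The overall plan, the notion of a flipon, the use of the smallest cell
containing a tuple, and the passage to a torsionfree subgroup all come
from \cite{AGM}. The replacement tools are also known.
Lemma~\ref{local} is a form of the nerve theorem \cite[\S10]{Bj} for
the faces of a polytope, and the descent is the usual argument of
cellular homology \cite[\S2.2]{Hat}. Lemma~\ref{degree} is the cocycle
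relation for signed cones from the theory of Shintani cocycles
\cite{Hill,Yam}. Diaz y Diaz and Friedman \cite{DF} treat signed counts
of orbit points as degrees, for unit groups of totally real fields. We
prove both lemmas directly.

\section{The Steinberg module and the sharbly resolution}\label{St}

Throughout, $n\ge2$, $\Gamma=\SL_n(\Z)$, and $G\subset\Gamma$ is a
subgroup of finite index. Put $t=n(n-1)/2$ and $d=n+t$. The
\emph{Steinberg module} $St$ is the reduced rational homology, in
degree $n-2$, of the complex of flags of proper nonzero subspaces of
$\Q^n$.

\begin{definition}\label{sh}
For $k\ge0$, the $\Q$-vector space $Sh_k$ has generators
$[v_1,\dots,v_{n+k}]$ with $v_i\in\Q^n-\{0\}$, called \emph{basic
$k$-sharblies}. The relations say that such a symbol

(i) changes sign when two of its vectors are interchanged;

(ii) is zero unless its vectors span $\Q^n$;

(iii) is unchanged when a vector is multiplied by an element of
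$\Q^\times$.

\noindent
The group $\GL_n(\Q)$ acts on the vectors, and the boundary is
\[
\partial[v_1,\dots,v_m]=\sum_i(-1)^{i+1}[v_1,\dots,\widehat{v_i},\dots,v_m].
\]
A subscript $G$ on a sharbly denotes its image in the coinvariants
$(Sh_*)_G$.
\end{definition}

The complex $Sh_*$ is a resolution of $St$
(\cite[Theorem 5]{AGM12}, following \cite{LS}). Its terms are sums of
modules induced from finite subgroups of $G$, so they are projective
over $\Q G$. With Borel--Serre duality \cite{BS}, this gives the
following standard statement.

\begin{theorem}\label{duality}
$H_t((Sh_*)_G)\approx H_t(G,St)\approx H^0(G,\Q)=\Q$.
\end{theorem}

\section{The Voronoi cellulation}\label{Vor}

Let $Y$ be the $d$-dimensional space of real symmetric $n\times n$
matrices, with a fixed orientation. Let $C\subset Y$ be the positive
definite cone and $Y_1\subset Y$ the hyperplane of trace $1$. The group
$\Gamma$ acts by $g\cdot y=gy\,{}^tg$. It preserves the orientation
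because $\SL_n(\R)$ is connected.

For $v\in\Q^n-\{0\}$ put $v'=v\,{}^tv$ and $v''=v'/|v|^2\in Y_1$. Write
$s(v_1,\dots,v_m)$ for the cone of nonnegative combinations of the
$v_i'$. It is \emph{simplicial} if the $v_i'$ are linearly independent.
It is a \emph{cell} if $\pm v_1,\dots,\pm v_m$ are all the minimal
vectors in $\Z^n-\{0\}$ of some positive definite quadratic form. The
$v_i$, taken up to sign, then correspond to the extreme rays of the
cell, and we call them its \emph{vertices}. Dimensions of cells are
their dimensions as cones. A \emph{tile} is a cell of dimension $d$,
and a \emph{facet} is a cell of dimension $d-1$.

We use these classical facts \cite{Vor}, \cite[Chapter 7]{Mar}.

\begin{theorem}[Voronoi]\label{voronoi}
Every nonzero face of a cell is a cell, every cell is a face of a tile,
and any two cells meet in a common face. The group $\Gamma$ permutes
the cells with finitely many orbits. The tiles cover $C$. Each facet is
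a face of exactly two tiles, which lie on opposite sides of it.
\end{theorem}

Call a cell \emph{interior} if its vertices span $\Q^n$. Any other cell
has dimension at most $n(n-1)/2\le d-2$, so tiles and facets are
interior. The stabilizer of an interior cell is finite, because it
fixes the positive definite matrix $\sum v_i'$. Hence a torsionfree $G$
permutes the interior cells freely.

\section{Construction of the sharbly cycle: $G$ torsionfree}\label{cycle1}

\begin{definition}
A \emph{triangulation} of an $m$-dimensional cell $\sigma$ is a set
$\cS$ of $m$-dimensional simplicial cones on vertices of $\sigma$ that
cover $\sigma$ and meet pairwise in common faces. It induces a
triangulation $\cS|F$ of each face $F$.

For an oriented simplicial cone $s=s(v_1,\dots,v_m)$, with the $v_i$
listed in an order giving the orientation, put $[s]=[v_1,\dots,v_m]$.
If $\sigma$ is oriented, put $[\cS]=\sum_{s\in\cS}[s]$. Cones of
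dimension $d$ always carry the orientation of $Y$.
\end{definition}

Every cell has a triangulation; a standard one is recalled in
Section~\ref{cycle2}.

\begin{definition}
A basic $t$-sharbly $[v_1,\dots,v_d]$ is a \emph{flipon} if
$v_1',\dots,v_d'$ are linearly dependent.\footnote{In \cite{AGM} the
$v_i'$ are required to be affinely dependent, which implies our
condition. The flipons we construct are affinely dependent too: their
vectors are minimal vectors of one form, so the $v_i'$ lie in an affine
hyperplane that misses $0$. Thus our theorems hold with either
definition.}
\end{definition}

\begin{theorem}\label{tf}
Suppose $G$ is torsionfree. Let $R$ be a set of representatives for the
$G$-orbits of tiles, and let $\cS_T$ be any triangulation of $T$, for
each $T\in R$. Then there are finitely many flipons $y_\alpha$ such
that
\[
z_G=\sum_{T\in R}[\cS_T]_G+\sum_\alpha(y_\alpha)_G
\]
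satisfies $\partial z_G=0$.
\end{theorem}

The proof needs one lemma about a single cell $\sigma$. Let $A(\sigma)$
be the oriented chain complex, over $\Z$, of the abstract simplex whose
vertices are those of $\sigma$. Its generators are alternating symbols
$\ch{v_1,\dots,v_k}$ in distinct vertices of $\sigma$, and we grade it
by the \emph{length} $k\ge1$. Let $B(\sigma)$ be the sum of the
subcomplexes $A(F)$ over the proper faces $F$ of $\sigma$. A
triangulation $\cS$ of an oriented $\sigma$ defines a chain
$\ch{\cS}\in A(\sigma)$ by the same formula as $[\cS]$.

\begin{lemma}\label{local}
Let $\sigma$ be an oriented cell of dimension $m$.

(1) The homology of $A(\sigma)/B(\sigma)$ vanishes except in length
$m$.

(2) The chains $\ch{\cS}$ of all the triangulations $\cS$ of $\sigma$
are homologous cycles in $A(\sigma)/B(\sigma)$.
\end{lemma}

\begin{proof}
Let $P$ be the polytope $\sigma\cap Y_1$, let $\Delta$ be the abstract
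simplex on the vertices of $\sigma$, and let $\pi:\Delta\to P$ be the
affine map with $\pi(v)=v''$. The preimage of a face of $P$ is the face
of $\Delta$ with the same vertices. So $A(\sigma)/B(\sigma)$ is the
chain complex of the pair $(\Delta,\pi\inv(\partial P))$.

A triangulation $\cS$ gives a continuous section $j:P\to\Delta$ of
$\pi$, which carries each of its simplices affinely to the face of
$\Delta$ with the same vertices. The straight line homotopy from $j\pi$
to the identity stays in the fibers of $\pi$. Therefore
\[
\pi:(\Delta,\pi\inv(\partial P))\to(P,\partial P)
\]
is a homotopy equivalence of pairs with inverse $j$. As $P$ is a ball
of dimension $m-1$, this proves (1). If $[P]$ is its fundamental class,
then $\ch{\cS}$ represents $j_*[P]=\pi_*\inv[P]$, which does not depend
on $\cS$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tf}]
Take the complex $\sum_\sigma A(\sigma)$ spanned by all symbols whose
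vectors are vertices of a common cell. Divide it by the $A(\sigma)$
with $\sigma$ not interior, and let $K$ be the $G$-coinvariants of the
quotient. By Definition~\ref{sh}, the rule
$\ch{v_1,\dots,v_k}\mapsto[v_1,\dots,v_k]_G$ defines a map
$K\to(Sh_*)_G$ that commutes with $\partial$.

Let $K^m\subset K$ be spanned by the images of the $A(\sigma)$ with
$\dim\sigma\le m$, so that $K^0=0$. The vectors of any symbol are
vertices of a unique smallest cell, and the symbols whose smallest cell
is $\sigma$ form, up to sign, a basis of $A(\sigma)/B(\sigma)$. Since
$G$ permutes the interior cells freely, we have an isomorphism of
complexes
\begin{equation}\label{graded}
K^m/K^{m-1}\approx\bigoplus_\sigma A(\sigma)/B(\sigma),
\end{equation}
where $\sigma$ runs over representatives for the $G$-orbits of interior
cells of dimension $m$.

Triangulate all tiles by setting $\cS_{gT}=g\cS_T$ for $g\in G$, and
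let $c=\sum_{T\in R}\ch{\cS_T}\in K$. The walls inside a tile cancel in
pairs, so $\partial\ch{\cS_T}=\sum_F\ch{\cS_T|F}$, summed over the
facets $F$ of $T$ with the boundary orientation. Thus $\partial c$ has
one term for each $G$-orbit of pairs $(T,F)$ with $F$ a facet of $T$.
We group these terms by $F$. Let $R'$ represent the $G$-orbits of
facets, let $F^+$ and $F^-$ be the two tiles containing $F\in R'$, and
orient $F$ as part of the boundary of $F^+$. As $G$ acts freely on
facets, the pairs $(F^\pm,F)$ represent each orbit of pairs exactly
once. Hence
\begin{equation}\label{facets}
\partial c=\sum_{F\in R'}\bigl(\ch{\cS_{F^+}|F}-\ch{\cS_{F^-}|F}\bigr).
\end{equation}

By \eqref{graded} and Lemma~\ref{local}(2), this is a boundary in
$K^{d-1}/K^{d-2}$. So there is a chain $y\in K^{d-1}$ of length $d$
with $\partial(c+y)\in K^{d-2}$.

Now suppose $\partial(c+y)\in K^m$, where $1\le m\le d-2$. This chain
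is a cycle of length $d-1>m$. By \eqref{graded} and
Lemma~\ref{local}(1), it is a boundary in $K^m/K^{m-1}$. After changing
$y$ by an element of $K^m$, we therefore have
$\partial(c+y)\in K^{m-1}$. Repeating this, we reach
$\partial(c+y)\in K^0=0$.

The chain $y$ is an integer combination of symbols, each made of $d$
vertices of a cell of dimension less than $d$. These map to flipons,
and by (i) the negative of a flipon is a flipon. So the image of $c+y$
in $(Sh_t)_G$ is the required cycle $z_G$.
\end{proof}

\section{Construction of the sharbly cycle: general $G$}\label{cycle2}

For arbitrary $G$, choose a torsionfree subgroup $D\subset G$ of finite
index, such as the elements congruent to $1$ modulo $3$. Let
$\iota:(Sh_*)_D\to(Sh_*)_G$ be the natural projection.

\begin{definition}\label{general}
With $z_D$ as in Theorem~\ref{tf}, put $z_G=[G:D]\inv\iota(z_D)$.
\end{definition}

Since $\iota$ commutes with $\partial$, the chain $z_G$ is a cycle.
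This completes the construction of the cycles of \cite{AGM}. The rest
of this section shows that averaging removes both the flipons and the
choices.

An ordering of the vertices of a cell determines its \emph{pulling
triangulation}. A ray is its own triangulation. For any other cell,
join the first vertex to the pulling triangulations of the codimension
one faces that do not contain it. The result is a triangulation, and it
induces on each face the pulling triangulation for the induced ordering
\cite[\S4.3]{DRS}. For an oriented tile or facet $\sigma$, let
$p(\sigma)$ be the average of $[\cS]$ over all orderings of the
vertices of $\sigma$, where $\cS$ is the pulling triangulation.

\begin{theorem}\label{canon}
Let $T$ run over representatives for the $G$-orbits of tiles, and let
$G_T$ be the stabilizer of $T$. Then
\[
\bar z_G=\sum_T|G_T|\inv p(T)_G
\]
is a cycle, and it does not depend on the representatives.
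\end{theorem}

\begin{proof}
We have $p(g\sigma)=gp(\sigma)$ for $g\in\Gamma$, which gives the
independence. A uniformly random ordering of the vertices of $T$
induces a uniformly random ordering of the vertices of each facet $F$.
Hence $\partial p(T)=\sum_Fp(F)$. Grouping terms as in \eqref{facets},
we get $\partial\bar z_D=\sum_F(p(F)_D-p(F)_D)=0$. The finite group
$G_T$ acts freely on $D\backslash G$, so the $G$-orbit of $T$ splits
into $[G:D]/|G_T|$ orbits of $D$. Thus
$\bar z_G=[G:D]\inv\iota(\bar z_D)$ is a cycle.
\end{proof}

\section{Construction of the cosharbly cocycle}\label{cococycle}

\begin{definition}
A \emph{$t$-cosharbly cocycle} for $G$ is a $G$-invariant linear map
from $Sh_t$ to a $\Q$-vector space that vanishes on
$\partial Sh_{t+1}$.
\end{definition}

Such a map induces a linear map on $H_t((Sh_*)_G)$. A cocycle for
$\Gamma$ is a cocycle for every $G$.

\begin{theorem}\label{cocycle}
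There is a $t$-cosharbly cocycle $\mu:Sh_t\to\R$ for $\Gamma$ that
vanishes on flipons and satisfies $\mu([s])>0$ for every simplicial
cone $s=s(v_1,\dots,v_d)$. In particular $\mu(z)>0$ whenever
\[
z=\sum_i\lambda_i[s_i]+\sum_j\kappa_jy_j,
\]
where the first sum is nonempty, the $\lambda_i$ are positive, and the
$y_j$ are flipons.
\end{theorem}

The cycles $z_G$ and $\bar z_G$ are images of sharblies of this form,
so they are not boundaries. By Theorem~\ref{duality} we conclude:

\begin{corollary}\label{main}
Each cycle $z_G$ of Theorem~\ref{tf} or Definition~\ref{general}
represents a generator of $H_t(G,St)$. So does $\bar z_G$.
\end{corollary}

We turn to the proof of Theorem~\ref{cocycle}. Call $x\in C$
\emph{generic} if it lies in no proper linear subspace of $Y$ defined
over $\Q$. There are only countably many such subspaces, so the generic
points are dense in $C$. They are permuted by $\Gamma$. If $x$ is
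generic and lies in $s(v_1,\dots,v_d)$, then $v_1',\dots,v_d'$ is a
basis of $Y$ and $x$ is in the interior of the cone.

\begin{definition}
For generic $x$, put $\delta_x([v_1,\dots,v_d])=0$ if
$x\notin s(v_1,\dots,v_d)$. Otherwise let it be $1$ or $-1$, according
as the basis $v_1',\dots,v_d'$ is positively or negatively oriented.
\end{definition}

This rule respects (i) and (iii). It vanishes on flipons, and so it
also respects (ii). It therefore defines a linear map
$\delta_x:Sh_t\to\Q$. Since $\Gamma$ preserves orientation,
$\delta_{g\cdot x}(gz)=\delta_x(z)$ for $g\in\Gamma$.

\begin{lemma}\label{degree}
The map $\delta_x$ vanishes on $\partial Sh_{t+1}$.
\end{lemma}

\begin{proof}
Rescale $x$ so that $x\in Y_1$. Let $a(v_1,\dots,v_k)$ be the affine
singular simplex in $Y_1$ with vertices $v_1'',\dots,v_k''$. For $k<d$
it misses the generic point $x$. Hence $a(v_1,\dots,v_d)$ has a class
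in $H_{d-1}(Y_1,Y_1-\{x\})\approx\Z$. This class is $0$ if the simplex
misses $x$, and otherwise it is $\pm1$ according to the orientation of
the simplex. With the appropriate generator of $\Z$, it therefore
equals $\delta_x([v_1,\dots,v_d])$. It follows that
$\delta_x(\partial[v_1,\dots,v_{d+1}])$ is the class of the boundary
$\partial a(v_1,\dots,v_{d+1})$, which is $0$.
\end{proof}

To make $\delta_x$ invariant we sum it over $\Gamma$. The next lemma
shows that this is possible.

\begin{lemma}\label{finite}
Let $x\in C$ have least eigenvalue $\epsilon$, and put
$\rho(x)=\tr(x)/\epsilon$. Let $v_1,\dots,v_d\in\Z^n-\{0\}$ and
$M=\max|v_i|^2$. Then at most $(3M\rho(x))^{n^2}$ elements
$g\in\Gamma$ satisfy $g\cdot x\in s(v_1,\dots,v_d)$.
\end{lemma}

\begin{proof}
Suppose $g\cdot x=\sum b_iv_i'$ with $b_i\ge0$. Then
$x=\sum b_i(g\inv v_i)'$, and the nonzero integer vectors $g\inv v_i$
have length at least $1$. Therefore
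\[
\epsilon\sum_{k,l}g_{kl}^2\le\tr(g\cdot x)=\sum_ib_i|v_i|^2
\le M\sum_ib_i|g\inv v_i|^2=M\tr(x).
\]
So each entry of $g$ is an integer of absolute value at most
$M\rho(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cocycle}]
For generic $x$ define
\[
\mu_x=\sum_{g\in\Gamma}\delta_{g\cdot x}.
\]
By (iii) and Lemma~\ref{finite}, only finitely many terms are nonzero
on a given sharbly. The map $\mu_x$ is $\Gamma$-invariant, vanishes on
flipons, and is a cocycle by Lemma~\ref{degree}. For a simplicial cone
$s$ of dimension $d$,
\[
\mu_x([s])=\#\{g\in\Gamma: g\cdot x\in s\}.
\]
This is nonnegative, and it is positive if $x\in s$. So for a given $z$
as in the theorem, any generic $x\in s_1$ has $\mu_x(z)>0$.

To obtain one cocycle that serves for all $z$, take a sequence
$x_1,x_2,\dots$ of generic points that is dense in $C$, and put
\[
\mu=\sum_{j\ge1}2^{-j}\rho(x_j)^{-n^2}\mu_{x_j}.
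\]
By Lemma~\ref{finite} the series converges absolutely on every sharbly,
so $\mu$ is a cocycle for $\Gamma$ that vanishes on flipons. The
interior of each $s$ is a nonempty open subset of $C$. It contains some
$x_j$, and so $\mu([s])>0$.
\end{proof}

The same count determines the class of our cycles exactly.

\begin{corollary}\label{value}
For every generic $x$ we have $\mu_x(z_G)=\mu_x(\bar z_G)=[\Gamma:G]$.
Hence $z_G$ is homologous to $\bar z_G$, whatever choices were made in
constructing it.
\end{corollary}

\begin{proof}
A generic point lies in exactly one tile, and in exactly one cone of
any triangulation of that tile. So $\mu_x(z_D)$ and $\mu_x(\bar z_D)$
both count the $g\in\Gamma$ that carry $x$ into one of the chosen
representatives for the $D$-orbits of tiles. As $D$ acts freely on
tiles, each coset $Dg$ contains exactly one such element. The count is
thus $[\Gamma:D]$. Divide by $[G:D]$ and apply Theorem~\ref{duality}.
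\end{proof}

\section{Examples}

Let $G=\Gamma$. For $n=2$ and $n=3$ the tiles are simplicial and form a
single orbit, with stabilizers of order $6$ and $24$ respectively.
Theorem~\ref{canon} then gives the cycles
\[
\tfrac16[e_1,e_2,e_1-e_2]_G
\quad\text{and}\quad
\tfrac1{24}[e_1,e_2,e_3,e_1-e_2,e_1-e_3,e_2-e_3]_G
\]
of \cite[\S7]{AGM}, where the $e_i$ are the standard basis vectors.
Exactly $6$, respectively $24$, elements of $\Gamma$ carry a generic
$x$ into the displayed tile. So $\mu_x$ takes the value $1$ on both
cycles, in agreement with Corollary~\ref{value}.

The pyramid in the appendix of \cite{AGM} is a small model for the
descent in Section~\ref{cycle1}. It has apex $5$ and a square base with
vertices $1,2,3,4$ in cyclic order. Its two triangulations satisfy
\[
\bigl(\ch{1235}+\ch{1345}\bigr)-\bigl(\ch{1245}+\ch{2345}\bigr)
+\partial\ch{12345}=\ch{1234}.
\]
The degenerate symbol $\ch{12345}$ plays the role of a flipon. It
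replaces the difference of the triangulations by a chain on the base, a
face of lower dimension. In \cite{AGM} such remainders are computed
flip by flip. The proof of Theorem~\ref{tf} uses only the fact that
their sum is a cycle.

\end{document}
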